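\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
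\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Relative VGIT beyond the ample cone]{Relative VGIT beyond the ample cone and an application to nef linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halle, Hulek and Zhang proved the semi-continuity of (semi)stable loci along a segment of ample linearizations on a scheme projective over an affine base. We extend their theorem to arbitrary linearizations, linear algebraic groups and separated schemes of finite type, with a uniform threshold and an exact description of the perturbed numerical loci. For a reductive group and a proper morphism to an affine base, we construct a finite GIT fan in a closed polyhedral cone containing all nef linearizations. In characteristic zero we determine which cones of this fan have good quotients. As an application, we prove a Hilbert-Mumford criterion for nef line bundles.
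\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let a reductive group $G$ act on a projective variety. By the work of Dolgachev and Hu \cite{DH98} and of Thaddeus \cite{Tha96}, only finitely many semistable loci arise from ample linearizations, and they vary semi-continuously. Ressayre \cite{Res00} showed that the ample linearizations with a given semistable locus form the relative interior of a cone in a fan, the \emph{GIT fan}.

Halle, Hulek and Zhang \cite{HHZ23} studied an equivariant projective morphism $X\to S$ with $S$ affine. For linearized line bundles $L_0$ and $L_1$, put $L_t=L_0^{1-t}\otimes L_1^t$. Their main result \cite[Theorem 1.1]{HHZ23} says that if $L_t$ is ample for $0<t\leq 1$, then
\begin{equation}\label{eqn:HHZ}
X^{ns}(L_0)\subseteq X^s(L_t)\subseteq X^{ss}(L_t)\subseteq X^{nss}(L_0)\qquad\text{for }0<t\ll1.
\end{equation}
Here $X^{ns}$ and $X^{nss}$ are the \emph{numerically} stable and semistable loci of \cite{CJL14}. They are defined by the Hilbert-Mumford inequalities, and agree with $X^s$ and $X^{ss}$ for ample bundles.

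Several related results are known. When $X$ is projective, finiteness properties of the numerical functions of non-ample bundles can be found in \cite{DH98,Res10}. Halpern-Leistner \cite[\S4.1]{HL20} developed VGIT for stacks which have a good moduli space. This covers the case $X=S$ in characteristic zero, but $[X/G]$ has no such space in general. Hamilton, Hoskins and Jackson \cite{HHJ26} recently gave a general construction of relative quotients for a fixed relatively ample linearization. In the negative direction, Berchtold and Hausen \cite{BH06} showed that for semistability defined by sections, the fan structure breaks down outside the ample cone.

We ask how much of the theory survives for the numerical loci when ampleness and projectivity are dropped.

\subsection{Main results}

Our first result is that semi-continuity requires no positivity, no properness and no reductivity.

\begin{theorem}[Theorem \ref{thm:cont}]\label{thm:A}
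Let a linear algebraic group $G$ act on a separated scheme $X$ of finite type over an algebraically closed field. For every linearized line bundle $L_1$ there is a $t_0>0$ such that, for every linearized line bundle $L_0$ and all $0<t<t_0$,
$$X^{ns}(L_0)\subseteq X^{ns}(L_t)\subseteq X^{nss}(L_t)\subseteq X^{nss}(L_0).$$
A point $x\in X^{nss}(L_0)$ lies in $X^{nss}(L_t)$, resp.\ $X^{ns}(L_t)$, if and only if $\mu^{L_1}(x,\lambda)\geq0$, resp.\ $>0$, for all non-trivial $\lambda$ with $\mu^{L_0}(x,\lambda)=0$. Moreover, only finitely many sets occur as $X^{ns}(L)$ or $X^{nss}(L)$ for $L\in\Pic^G(X)_\RR$.
\end{theorem}

This contains \eqref{eqn:HHZ}. The threshold $t_0$ is explicit, and the theorem extends to algebraic stacks (Corollary \ref{cor:stacks}). The proof uses Sumihiro's theorem to reduce to finitely many one-parameter subgroups, independently of the line bundle. This is in the spirit of the constancy and finiteness theorems of \cite{BHIK25}.

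The finer parts of VGIT need some positivity, but only along orbits. An \emph{orbit curve} is a non-constant morphism $\PP^1\to X$ extending $t\mapsto\lambda(t)x$. We call $L$ \emph{orbitally nef} if it has non-negative degree on every orbit curve. Every nef linearization has this property. In the next statement we identify two linearizations if they have the same Hilbert-Mumford weights; the resulting vector space is finite-dimensional.

\begin{theorem}[Lemma \ref{lem:cone}, Proposition \ref{prop:open}, Theorem \ref{thm:fan}]\label{thm:B}
Let $G$ be connected reductive, and let $X\to S$ be an equivariant proper morphism with $S$ affine and $X$ irreducible.
\begin{itemize}
\item[(i)] The orbitally nef classes form a rational polyhedral cone, and their numerically stable and semistable loci are open.
\item[(ii)] Among the orbitally nef classes with $X^{nss}\neq\varnothing$, call two equivalent if they have the same locus $X^{nss}$ and have degree zero on the same orbit curves. The equivalence classes are the relative interiors of the cones of a finite rational polyhedral fan with convex support.
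\end{itemize}
\end{theorem}

Thus Ressayre's fan exists in the relative setting, in any characteristic, and it continues through the boundary of the ample cone. Without orbital nefness, both the openness of the loci and the convexity of the equivalence classes can fail; see Example \ref{ex:dP}.

\begin{theorem}[Theorem \ref{thm:quot}]\label{thm:C}
In the situation of Theorem \ref{thm:B}, assume that the characteristic is zero and let $L$ be orbitally nef. Then $X^{nss}(L)$ has a good quotient $Q(L)$, as an algebraic space, if and only if it contains no orbit curve. In that case $Q(L)$ is proper over $S\git G$. Moreover, for every class $L'$ close to $L$, the quotient $Q(L')$ exists and is projective over $Q(L)$.
\end{theorem}

In positive characteristic we construct only the quotient of $X^{ns}(L)$, which is proper over $S\git G$ if $X^{ns}(L)=X^{nss}(L)$.

Theorems \ref{thm:B} and \ref{thm:C} have two main ingredients. The first is the monotonicity of weights along chains of orbit curves, an idea due to Heinloth \cite{Hei17} and Halpern-Leistner \cite{HL14}. When $L$ is strictly positive on orbit curves, the existence and properness of $Q(L)$ can also be deduced from \cite[Theorem B]{HL14}. That result requires strict monotonicity, which a nef bundle such as $L_0$ in \eqref{eqn:HHZ} need not satisfy. The second ingredient is a semistable reduction theorem which needs no strictness (Proposition \ref{prop:red}). It is also what produces the face relations in the fan.

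\subsection{Applications}

In \cite[Remark 3.3]{HHZ23} the question is raised to what extent numerical (semi)stability is detected by invariant sections. The exact description in Theorem \ref{thm:A} gives an answer for nef bundles away from the augmented base locus $\Bp(L)$.

\begin{theorem}[Theorem \ref{thm:nefHM}]\label{thm:D}
Let $G$ be connected reductive and let $X\to S$ be an equivariant projective morphism with $S$ affine. Assume that $X$ has an ample linearized line bundle, and let $L$ be a nef linearized line bundle. A point $x$ is semistable in Mumford's sense if and only if $\mu^L(x,\lambda)\geq0$ for all $\lambda$, including the trivial one, with strict inequality whenever $\lim_{t\to0}\lambda(t)x\in\Bp(L)$. Moreover,
$$X^s(L)=X^{ns}(L)\setminus\Bp(L).$$
\end{theorem}

\subsection{Structure of the paper}

Section \ref{sec:finite} contains the proof of Theorem \ref{thm:A}. In Section \ref{sec:VGIT} we establish the two ingredients in \S\ref{subsec:chains} and \S\ref{subsec:red}, and deduce Theorems \ref{thm:B} and \ref{thm:C} in \S\ref{subsec:fan} and \S\ref{subsec:quot}. Section \ref{sec:nef} treats nef linearizations.

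\section{Linearizations and finiteness}\label{sec:finite}

\subsection{General notation}

We work over an algebraically closed field $\kk$ of any characteristic. In this section $G$ is a smooth affine algebraic group acting on a separated scheme $X$ of finite type. Points are closed unless stated otherwise. Elements of $\Pic^G(X)_\RR$ are called \emph{classes} and are written additively.

For a one-parameter subgroup (1-PS) $\lambda$, we write $x_\lambda=\lim_{t\to0}\lambda(t)x$ when the limit exists. If $\lambda$ fixes $z$, then $\wt_\lambda(L,z)$ denotes its weight on the fibre $L\otimes\kk(z)$ of the invertible sheaf $L$. This weight is locally constant on the fixed locus $X^\lambda$. We set
$$\mu^L(x,\lambda)=\wt_\lambda(L,x_\lambda),$$
which extends to a linear form $\mu^\bullet(x,\lambda)$ on $\Pic^G(X)_\RR$. If $x_\lambda$ does not exist, we set $\mu^L(x,\lambda)=+\infty$ for all $L$.

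When finite, $\mu^L(x,\lambda)$ is the order at $t=0$ of $\lambda(t)\ell$, for $0\neq\ell\in L\otimes\kk(x)$. In particular, if $s$ is an invariant section of $L^r$ with $r>0$ and $s(x)\neq0$, then
\begin{equation}\label{eqn:ord}
r\mu^L(x,\lambda)=\ord_{t=0}s(\lambda(t)x)\geq0.
\end{equation}
We have $\mu^L(gx,g\lambda g^{-1})=\mu^L(x,\lambda)$ for $g\in G$. We also have $\mu^L(px,\lambda)=\mu^L(x,\lambda)$ for $p$ in the group $P(\lambda)$ of elements for which $\lim_{t\to0}\lambda(t)p\lambda(t)^{-1}$ exists.

A point $x$ lies in $X^{nss}(L)$, resp.\ $X^{ns}(L)$, if $\mu^L(x,\lambda)\geq0$, resp.\ $>0$, for all non-trivial $\lambda$. For a line bundle $L$, it lies in $X^{ss}(L)$ if there is an invariant section $s$ of a positive power of $L$ whose non-vanishing locus $X_s$ is an affine neighbourhood of $x$. It lies in $X^s(L)$ if in addition its stabilizer is finite and its orbit is closed in $X_s$. We will use the relative Hilbert-Mumford criterion.

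\begin{theorem}[{\cite[Corollary 1.1]{GHH15}, \cite[Theorem 3.1]{HHZ23}}]\label{thm:HM}
Let $G$ be reductive, let $X\to S$ be an equivariant projective morphism to an affine scheme of finite type, and let $L$ be ample. Then $X^{ss}(L)=X^{nss}(L)$ and $X^s(L)=X^{ns}(L)$.
\end{theorem}

\subsection{A finite set of weights}\label{subsec:charts}

Fix a maximal torus $T\subseteq G$, with lattice of 1-PS's $\cX_*(T)$. It acts on the normalization $\widetilde X$ of $X_{\mathrm{red}}$. Since $\widetilde X\to X$ is finite and surjective, the existence of $x_\lambda$ and the value of $\mu^L(x,\lambda)$ for $\lambda\in\cX_*(T)$ can be read off from any lift of $x$.

By Sumihiro's theorem \cite[Corollary 2]{Sum74}, $\widetilde X$ is covered by finitely many $T$-stable affine open sets, which we call \emph{charts}. For each chart we fix finitely many algebra generators $a$ satisfying $a(\tau y)=\chi_a(\tau)a(y)$ for characters $\chi_a$ of $T$, and call them \emph{coordinates}. A chart containing $x_\lambda$ also contains $x$. A point $x$ of a chart has a limit in that chart if and only if $\langle\lambda,\chi_a\rangle\geq0$ whenever $a(x)\neq0$. The limit is then obtained by setting the coordinates with $\langle\lambda,\chi_a\rangle>0$ equal to zero.

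Let $\Gamma$ consist of all the $\chi_a$, for all charts, together with a basis of the character lattice. The hyperplanes $\chi^\perp$ with $0\neq\chi\in\Gamma$ cut $\cX_*(T)_\RR$ into a finite fan of strictly convex rational cones, which is symmetric under $-1$. Let $\cR$ be the set of primitive generators of its rays. Any non-zero $\lambda\in\cX_*(T)$ can be written as
\begin{equation}\label{eqn:rays}
\lambda=\sum_i c_i\rho_i,\qquad c_i\in\QQ_{>0},
\end{equation}
where the $\rho_i\in\cR$ generate the smallest cone containing $\lambda$.

\begin{lemma}\label{lem:rays}
If $x_\lambda$ exists, then every $x_{\rho_i}$ exists, and
$$\mu^\bullet(x,\lambda)=\sum_i c_i\,\mu^\bullet(x,\rho_i).$$
\end{lemma}

\begin{proof}
We lift $x$ to $\widetilde X$ and work in a chart containing $x_\lambda$. If $a(x)\neq0$, then $\langle\lambda,\chi_a\rangle\geq0$. By the construction of the fan, it follows that $\langle\rho_i,\chi_a\rangle\geq0$, with equality if $\langle\lambda,\chi_a\rangle=0$. Hence $x_{\rho_i}$ exists and $(x_{\rho_i})_\lambda=x_\lambda$. In particular $x_{\rho_i}$ and $x_\lambda$ lie in the same connected component of the fixed locus of $\rho_i$, so $\mu^L(x,\rho_i)=\wt_{\rho_i}(L,x_\lambda)$. The claim follows because the weight at $x_\lambda$ is linear on the lattice of 1-PS's of $T$ fixing $x_\lambda$.
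\end{proof}

Let $\cW$ be the set of linear forms $\wt_\rho(\bullet,z)$ with $\rho\in\cR$ and $z\in X^\rho$. It is finite, because each $X^\rho$ has finitely many connected components. Its elements take integer values on line bundles. For $x\in X$, let $\cW_x\subseteq\cW$ consist of those forms which equal $\mu^\bullet(x,\lambda)$ for some non-trivial 1-PS $\lambda$ of $G$.

\begin{proposition}\label{prop:finite}
If $\lambda$ is a non-trivial 1-PS of $G$ and $x_\lambda$ exists, then $\mu^\bullet(x,\lambda)$ is a non-empty linear combination of elements of $\cW_x$ with positive coefficients. Consequently,
\begin{align*}
x\in X^{nss}(L)&\iff w(L)\geq0\text{ for all }w\in\cW_x,\\
x\in X^{ns}(L)&\iff w(L)>0\text{ for all }w\in\cW_x.
\end{align*}
\end{proposition}

\begin{proof}
Choose $g\in G$ with $g\lambda g^{-1}\in\cX_*(T)$, and apply Lemma \ref{lem:rays} to $gx$. The resulting forms $\mu^\bullet(gx,\rho_i)=\mu^\bullet(x,g^{-1}\rho_ig)$ belong to $\cW_x$.
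\end{proof}

Thus all finite weights factor through the finite-dimensional space
$$N=\Pic^G(X)_\RR\Big/\bigcap_{w\in\cW}\ker w.$$
The image of $\Pic^G(X)$ is a lattice in $N$, and rationality will refer to this lattice.

\begin{remark}\label{rmk:basechange}
Fix $\lambda\in\cX_*(T)$. The points of a chart which have a limit in that chart form a closed subscheme, on which $x\mapsto x_\lambda$ is a morphism. Hence $\mu^L(-,\lambda)$ takes finitely many values on $X$, and its level sets are constructible. By the proof of Proposition \ref{prop:finite},
\begin{equation}\label{eqn:unstable}
X\setminus X^{nss}(L)=\bigcup_{\rho\in\cR}G\cdot\{x\mid\mu^L(x,\rho)<0\},
\end{equation}
and the same holds for $X^{ns}(L)$ with $\leq$ in place of $<$. So both loci are constructible. The same charts and the same sets $\cR$ and $\cW$ serve over any algebraically closed extension of $\kk$. Therefore the formation of all these constructible sets commutes with such extensions.
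\end{remark}

\subsection{Semi-continuity}

We say that a class $L$ is \emph{close to} $L_0$ if $w(L)w(L_0)>0$ for every $w\in\cW$ with $w(L_0)\neq0$. These classes form an open neighbourhood of $L_0$ in $N$.

\begin{theorem}\label{thm:cont}
\leavevmode
\begin{itemize}
\item[(i)] The loci $X^{ns}(L)$ and $X^{nss}(L)$ depend only on the signs of the finitely many numbers $w(L)$, $w\in\cW$.
\item[(ii)] Let $L$ be close to $L_0$. Then $x\in X^{nss}(L)$, resp.\ $x\in X^{ns}(L)$, if and only if $x\in X^{nss}(L_0)$ and $\mu^L(x,\lambda)\geq0$, resp.\ $>0$, for all non-trivial $\lambda$ with $\mu^{L_0}(x,\lambda)=0$. In particular,
$$X^{ns}(L_0)\subseteq X^{ns}(L)\subseteq X^{nss}(L)\subseteq X^{nss}(L_0).$$
\item[(iii)] Let $L_1$ be a class, and let $b\geq0$ satisfy $|w(L_1)|\leq b$ for all $w\in\cW$. For every linearized line bundle $L_0$ and all $0<t<1/(1+b)$, the class $L_t=(1-t)L_0+tL_1$ is close to $L_0$.
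\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is immediate from Proposition \ref{prop:finite}.

For (ii), let $x\in X^{nss}(L)$. Each $w\in\cW_x$ has $w(L)\geq0$, which excludes $w(L_0)<0$. Hence $x\in X^{nss}(L_0)$, and the stated conditions are necessary. Conversely, assume that they hold, and let $w=\mu^\bullet(x,\lambda)\in\cW_x$. If $w(L_0)>0$, then $w(L)>0$ by closeness. If $w(L_0)=0$, then $w(L)\geq0$, resp.\ $>0$, by assumption. We conclude by Proposition \ref{prop:finite}. For $x\in X^{ns}(L_0)$ the condition on $\lambda$ is empty, which gives the first inclusion.

For (iii), if $w(L_0)\neq0$, then $(1-t)|w(L_0)|\geq1-t>tb\geq t|w(L_1)|$.
\end{proof}

Theorem \ref{thm:A} follows, since $\mu^{L_t}(x,\lambda)=t\mu^{L_1}(x,\lambda)$ whenever $\mu^{L_0}(x,\lambda)=0$.

\begin{remark}
The threshold in (iii) cannot be increased in general. Let $\Gm$ scale $\AA^1$, and let $L_0$ and $L_1$ have weights $-1$ and $b>0$ at the origin. Then $X^{nss}(L_0)=\varnothing$, whereas $X^{nss}(L_t)=\AA^1$ for $t=1/(1+b)$.
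\end{remark}

Now let $\mathfrak X$ be an algebraic stack of finite type over $\kk$ with affine diagonal. Following \cite{HL14,Hei17}, one replaces the pairs $(x,\lambda)$ for which $x_\lambda$ exists by morphisms $\varphi\colon[\AA^1/\Gm]\to\mathfrak X$ with $\varphi(1)\cong x$. Such a morphism is non-trivial if $\Gm\to\mathrm{Aut}(\varphi(0))$ is, and $\mu^L(\varphi)$ is the weight of $\varphi^*L$ at $0$.

\begin{corollary}\label{cor:stacks}
Proposition \ref{prop:finite} and Theorem \ref{thm:cont} hold for $\mathfrak X$, for a suitable finite set $\cW$ of integral linear forms on $\Pic(\mathfrak X)$.
\end{corollary}

\begin{proof}
By \cite[Lemma 4.4.6]{HL14}, there are an affine scheme $V$ with an action of a torus $T$ and a smooth representable surjection $p\colon[V/T]\to\mathfrak X$ along which every $\varphi$ lifts. The lifts are given by pairs $(v,\lambda)$ for which $v_\lambda$ exists. Since $p$ is representable, $\lambda$ is non-trivial exactly when $\varphi$ is. Take the forms constructed for $V$, composed with $p^*$, and let $\cW_x$ be the union of the sets $\cW_v$ with $p(v)\cong x$. Then Proposition \ref{prop:finite} holds for $\mathfrak X$, and the proof of Theorem \ref{thm:cont} applies unchanged.
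\end{proof}

\section{Relative VGIT}\label{sec:VGIT}

From now on $G$ is connected and reductive, $S$ is an affine $G$-scheme of finite type, and $f\colon X\to S$ is an equivariant proper morphism of schemes. We keep the notation of \S\ref{subsec:charts}.

\subsection{Orbitally nef classes}

\begin{definition}
An \emph{orbit curve} is a non-constant morphism $\varphi\colon\PP^1\to X$ with $\varphi(t)=\lambda(t)x$ for some $x$, some $\lambda$ and all $t\in\Gm$. A class $L$ is \emph{orbitally nef} if $\deg\varphi^*L\geq0$ for all orbit curves.
\end{definition}

Counting the zeros and poles of the rational section $\lambda(t)\ell$ gives
\begin{equation}\label{eqn:deg}
\deg\varphi^*L=\mu^L(x,\lambda)+\mu^L(x,\lambda^{-1})=\wt_\lambda(L,\varphi(0))-\wt_\lambda(L,\varphi(\infty)).
\end{equation}
Hence the orbitally nef classes define a cone $\cC\subseteq N$.

\begin{lemma}\label{lem:cone}
The cone $\cC$ is defined by the inequalities $d\geq0$ for a finite set $\cD$ of degrees on orbit curves. In particular, it is rational polyhedral.
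\end{lemma}

\begin{proof}
In \eqref{eqn:deg} we may assume that $\lambda\in\cX_*(T)$. Lemma \ref{lem:rays}, applied to $\lambda$ and $\lambda^{-1}$, gives
$$\deg\varphi^*L=\sum_ic_i\bigl(\mu^L(x,\rho_i)+\mu^L(x,\rho_i^{-1})\bigr).$$
Each bracket is either zero or the degree on an orbit curve. Being a sum of two elements of $\cW$, it belongs to a fixed finite set of forms.
\end{proof}

By Remark \ref{rmk:basechange}, orbital nefness is preserved under algebraically closed extensions of $\kk$. Indeed, for fixed $\lambda\in\cX_*(T)$, the points which define an orbit curve of negative degree form a constructible set, and this set is empty if it has no $\kk$-point. For the same reason, an invariant open set which contains no orbit curve acquires none after such an extension.

\subsection{Chains of orbit curves}\label{subsec:chains}

By a \emph{trait} we mean a $\kk$-algebra $R=\kappa[[\pi]]$, with $\kappa$ an algebraically closed extension of $\kk$. Every discrete valuation ring containing $\kk$ is dominated by a trait with the same uniformizer. We write $K$ for the fraction field of $R$ and regard $X(R)$ as a subset of $X(K)$. The generic and special points of $\xi\in X(R)$ are denoted by $\xi_K$ and $\bar\xi$.

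Let $\xi\in X(R)$ and $g\in G(K)$ satisfy $g\xi\in X(R)$. If $\ell$ generates $\xi^*L$, then $g\ell$ is a rational section of $(g\xi)^*L$, and we put
$$\delta^L(\xi,g)=\ord_\pi(g\ell).$$
This is linear in $L$. For constant $\xi$ it is the weight of an arc, as in \cite{Don12}. It does not change if $(\xi,g)$ is replaced by $(h_2\xi,h_1gh_2^{-1})$ with $h_1,h_2\in G(R)$. By Iwahori's theorem \cite[\S2.1]{GIT}, such a replacement brings $g$ into the form $\lambda(\pi)$ with $\lambda\in\cX_*(T)$.

\begin{lemma}\label{lem:chain}
Let $\xi\in X(R)$ and $\lambda\in\cX_*(T)$. Assume that either
\begin{itemize}
\item[(a)] $\xi'=\lambda(\pi)\xi$ lies in $X(R)$, or
\item[(b)] $(\xi_K)_\lambda$ exists.
\end{itemize}
Then there are points $y_1,\dots,y_r$ and $\lambda$-fixed points $z_0,\dots,z_r$ in $X(\kappa)$ with
$$z_0=\bar\xi_\lambda,\qquad z_{i-1}=(y_i)_{\lambda^{-1}},\qquad z_i=(y_i)_\lambda\quad(1\leq i\leq r).$$
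In case (a) we have $z_r=(\bar\xi')_{\lambda^{-1}}$ and $\delta^\bullet(\xi,\lambda(\pi))=\sum_ic_i\wt_\lambda(\bullet,z_i)$ with all $c_i>0$. In case (b), $z_r$ is a specialization of $(\xi_K)_\lambda$.
\end{lemma}

\begin{proof}
Let $\overline R$ be the valuation ring of an algebraic closure of $K$, with valuation $v$ normalized by $v(\pi)=1$. Choose compatible powers $\pi^s$ for $s\in\QQ$. We lift $\xi$ to $\widetilde X$ over a finite extension $R'$ of $R$, and construct the required points on $\widetilde X$.

Put $J=[0,1]$ in case (a) and $J=[0,\infty)$ in case (b). For rational $s\in J$ let $\xi_s=\lambda(\pi^s)\xi$. If $h$ is a function on $S$ of $\lambda$-weight $d$, then $v(h(\xi_s))=v(h(\xi))+sd$. In both cases the hypothesis shows that this is non-negative on $J$. Since $\widetilde X\to S$ is proper, we get $\xi_s\in\widetilde X(\overline R)$. Let $x_s$ be its special point.

Consider a chart $V$ containing the generic point of $\xi$, and write $d_a=\langle\lambda,\chi_a\rangle$. Then $\xi_s\in V(\overline R)$ if and only if
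$$v(a(\xi))+sd_a\geq0\quad\text{for all coordinates }a\text{ of }V.$$
This defines a closed interval with rational or infinite endpoints. As there are finitely many charts, we find a subdivision $0=s_0<\dots<s_{r+1}=\sup J$ and charts $V_i$ such that these inequalities hold for $V_i$ on $[s_i,s_{i+1}]\cap J$.

For $s_i<s<s_{i+1}$, the coordinates of $V_i$ with $d_a\neq0$ vanish at $x_s$, and the others have values independent of $s$. So $x_s$ is a fixed point $z_i$ independent of $s$. The coordinates with $d_a<0$ also vanish at $x_{s_i}$, whence $(x_{s_i})_\lambda=z_i$. Likewise $(x_{s_{i+1}})_{\lambda^{-1}}=z_i$ if $s_{i+1}<\infty$. We put $y_i=x_{s_i}$. In case (b), the coordinates of $V_r$ with $d_a<0$ vanish on $\xi_K$. Hence $(\xi_K)_\lambda$ lies in $V_r(\overline R)$, with special point $z_r$.

It remains to compute $\delta$ in case (a). Let $e$ be a $\lambda$-eigensection of $L$ on $V_i$ with $e(z_i)\neq0$. Its non-vanishing locus is open and $\lambda$-stable, so it contains $x_{s_i}$ and $x_{s_{i+1}}$. With $w_i=\wt_\lambda(L,z_i)$ we have $\lambda(u)e(y)=u^{w_i}e(\lambda(u)y)$. Therefore $\lambda(\pi^{s_{i+1}-s_i})$ sends a generator of $\xi_{s_i}^*L$ to $\pi^{(s_{i+1}-s_i)w_i}$ times a generator of $\xi_{s_{i+1}}^*L$. This proves the formula with $c_i=s_{i+1}-s_i$.
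\end{proof}

In particular, $\delta^\bullet(\xi,g)$ is a linear form on $N$. If $L$ is orbitally nef, then by \eqref{eqn:deg} the weights $w_i=\wt_\lambda(L,z_i)$ satisfy
\begin{equation}\label{eqn:mono}
\mu^L(\bar\xi,\lambda)=w_0\leq w_1\leq\dots\leq w_r=
\begin{cases}
-\mu^L(\bar\xi',\lambda^{-1})&\text{in case (a)},\\
\mu^L(\xi_K,\lambda)&\text{in case (b)}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:open}
A class $L$ is orbitally nef if and only if $\mu^L(-,\lambda)$ is lower semi-continuous on $X$ for every $\lambda$. In this case $X^{ns}(L)$ and $X^{nss}(L)$ are open.
\end{proposition}

\begin{proof}
We may assume that $\lambda\in\cX_*(T)$. If $L$ is orbitally nef, then case (b) of \eqref{eqn:mono} shows that the constructible sets $\{\mu^L(-,\lambda)\leq c\}$ and $\{\mu^L(-,\lambda)<c\}$ are stable under specialization. Hence they are closed. Conversely, along an orbit curve $\varphi$ of $\lambda$, the function $\mu^L(-,\lambda)$ has generic value $\wt_\lambda(L,\varphi(0))$ and has value $\wt_\lambda(L,\varphi(\infty))$ at $\varphi(\infty)$. So lower semi-continuity makes \eqref{eqn:deg} non-negative.

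The closed sets above are $P(\lambda)$-stable and $G/P(\lambda)$ is complete, so their $G$-saturations are closed. Openness now follows from \eqref{eqn:unstable}.
\end{proof}

The next lemma is standard for ample bundles, where it is proved using invariant sections.

\begin{lemma}\label{lem:limit}
Let $L$ be orbitally nef, let $x\in X^{nss}(L)$, and assume that $z=x_\lambda$ exists. Then $z\in X^{nss}(L)$ if and only if $\mu^L(x,\lambda)=0$.
\end{lemma}

\begin{proof}
If $z\in X^{nss}(L)$, then testing $z$ against $\lambda$ and $\lambda^{-1}$ gives $\wt_\lambda(L,z)=0$.

Conversely, suppose that $\mu^L(x,\lambda)=0$ but $\mu^L(z,\gamma)<0$ for some 1-PS $\gamma$. The set
$$\{gP(\gamma)\mid\mu^L(g^{-1}z,\gamma)<0\}\subseteq G/P(\gamma)$$
is non-empty, and it is closed by the proof of Proposition \ref{prop:open}. It is $\lambda$-stable because $\lambda$ fixes $z$. Hence it contains a $\lambda$-fixed point, and after replacing $\gamma$ by a conjugate we may assume that $\lambda(\Gm)\subseteq P(\gamma)$. Conjugating $\gamma$ within $P(\gamma)$ does not change $\mu^L(z,\gamma)$. So we may assume that $\lambda$ and $\gamma$ lie in one maximal torus, and after translating $x$ that this torus is $T$.

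We lift $x$ to $\widetilde X$ and use a chart containing $z_\gamma$. The coordinates show that $x_{n\lambda+\gamma}=z_\gamma$ for $n\gg0$. Since $\wt_\lambda(L,z_\gamma)=\wt_\lambda(L,z)=0$, we get
$$\mu^L(x,n\lambda+\gamma)=\mu^L(z,\gamma)<0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $L$ be orbitally nef, let $U=X^{nss}(L)$, and let $\xi\in U(R)$.
\begin{itemize}
\item[(i)] If $w_r\leq0$ in the situation of Lemma \ref{lem:chain}, then all $w_i$ vanish, and all $y_i$ and $z_i$ lie in $U$.
\item[(ii)] If $g\in G(K)$ and $g\xi\in X(R)$, then $\delta^L(\xi,g)\geq0$, with equality if and only if $g\xi\in U(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $w_0\geq0$, all $w_i$ vanish by \eqref{eqn:mono}. Lemma \ref{lem:limit} gives $z_0\in U$. If $z_{i-1}\in U$, then $y_i\in U$ because $U$ is open and invariant, and then $z_i\in U$ by Lemma \ref{lem:limit} again.

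(ii) We may assume that $g=\lambda(\pi)$. All $w_i$ are non-negative, so $\delta^L(\xi,g)\geq0$, with equality exactly when $w_r=0$. If $g\xi\in U(R)$, then $w_r\leq0$ by \eqref{eqn:mono}. If $w_r=0$, then $z_r\in U$ by (i), and hence $\bar\xi'\in U$.
\end{proof}

\subsection{Semistable reduction}\label{subsec:red}

The classical proof of semistable reduction rescales invariant sections; see \cite[Lemma 5.3]{Mum77}. An orbitally nef bundle need not have any. We construct one instead on a model of the orbit closure of the generic point.

\begin{proposition}\label{prop:red}
Let $L$ be orbitally nef and $U=X^{nss}(L)$. Let $\xi\in X(R)$ satisfy $\xi_K\in U(K)$. After replacing $R$ by a trait dominating it, there is a $g\in G(K)$ with $g\xi\in U(R)$.
\end{proposition}

\begin{proof}
There is a rational class with the same signs as $L$ on $\cW\cup\cD$. So we may assume that $L$ is a line bundle.

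\textsc{Step 1.} We construct the model. Embed $G$ in $\mathrm{GL}_n$, and let $\overline G$ be its closure in the projective completion of the space of matrices. Left translation extends to $\overline G$. Let $Y$ be the normalization of the closure of
$$\{(g,g\xi_K)\}\cong G_K$$
in $(\overline G\times X)_R$. Since $R$ is excellent, $Y$ is a normal integral scheme, flat and of finite type over $R$. It carries a $G$-action, contains $G_K$ as a dense open set, and has an equivariant proper morphism $p\colon Y\to X_R$. Its special fibre is non-empty, because the closure contains the section $(1,\xi)$.

Let $\ell$ generate $\xi^*L$. Then $\sigma(g)=g\ell$ is an invariant rational section of $p^*L$.

\textsc{Step 2.} We show that $\sigma$ has no pole along a prime divisor $H\subseteq Y$ which dominates $\Spec R$. Choose a trait $R_H$ dominating $\OO_{Y,H}$. As $K\subseteq R_H$, the point $\xi_K$ defines an element of $U(R_H)$. The generic point of $G_K$ defines a point $g$ of $G$ over the fraction field of $R_H$, and the morphism $p$ shows that $g\xi_K\in X(R_H)$. The number $\delta^L(\xi_K,g)$ is a positive multiple of $\ord_H\sigma$. It is non-negative by Lemma \ref{lem:delta}(ii).

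\textsc{Step 3.} Choose a component $E$ of the special fibre for which $\ord_E\sigma/\ord_E\pi$ is minimal, and write this ratio as $a/m$ with $m>0$. By \textsc{Step 2} and normality,
$$s=\pi^{-a}\sigma^m$$
is a regular invariant section of $p^*L^m$. It is non-zero at some point $y\in E(\kappa)$.

Let $\lambda$ be a 1-PS of $G_\kappa$ such that $p(y)_\lambda$ exists. Then $y_\lambda$ exists because $p$ is proper, and \eqref{eqn:ord} gives $\mu^L(p(y),\lambda)\geq0$. So $p(y)\in U$, and by openness the generic point of $E$ maps to $U$. A trait dominating $\OO_{Y,E}$, together with the generic point $g$ of $G_K$, has the required property.
\end{proof}

\subsection{The GIT fan}\label{subsec:fan}

For $L\in\cC$, let $F(L)$ be the smallest face of $\cC$ containing $L$. It consists of the orbitally nef classes which have degree zero on every orbit curve on which $L$ has degree zero. We put
\begin{align*}
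\cC^{\mathrm{eff}}&=\{L\in\cC\mid X^{nss}(L)\neq\varnothing\},\\
C(L)&=\{L'\in F(L)\mid X^{nss}(L)\subseteq X^{nss}(L')\}.
\end{align*}
We do not require the cones of the following fan to be strictly convex.

\begin{theorem}\label{thm:fan}
Assume that $X$ is irreducible. The sets $C(L)$ with $L\in\cC^{\mathrm{eff}}$ form a finite fan of rational polyhedral cones, whose support $\cC^{\mathrm{eff}}$ is convex. The relative interior of $C(L)$ is
$$\{L'\in\cC\mid F(L')=F(L)\text{ and }X^{nss}(L')=X^{nss}(L)\}.$$
\end{theorem}

\begin{proof}
Let $L\in\cC^{\mathrm{eff}}$ and $U=X^{nss}(L)$. The set $C(L)$ is cut out of $F(L)$ by the inequalities $w\geq0$ for $w\in\bigcup_{x\in U}\cW_x$. So it is a rational polyhedral cone, and only finitely many such cones occur. Their union is $\cC^{\mathrm{eff}}$. This set is convex, because any two non-empty open subsets of $X$ meet, and $X^{nss}(L_1)\cap X^{nss}(L_2)\subseteq X^{nss}(L_1+L_2)$.

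\textsc{Step 1.} We show that $L$ lies in the relative interior of $C(L)$. It lies in the relative interior of $F(L)$. So it suffices to show that a form $w=\mu^\bullet(x,\lambda)$ with $x\in U$ and $w(L)=0$ vanishes on $C(L)$. By Lemma \ref{lem:limit} we have $x_\lambda\in U$. For $L'\in C(L)$ it follows that $x_\lambda\in X^{nss}(L')$, which forces $w(L')=\wt_\lambda(L',x_\lambda)=0$.

\textsc{Step 2.} We show that for every $y\in X$, the set
$$C_y=\{L'\in C(L)\mid y\in X^{nss}(L')\}$$
is a face of $C(L)$. As $U$ is dense, there are a trait $R$ and a point $\xi'\in X(R)$ with special point $y$ and generic point in $U$. By Proposition \ref{prop:red}, we may assume that $\xi'=g\xi$ with $\xi\in U(R)$ and $g\in G(K)$.

For every $L'\in C(L)$, the point $\xi$ lies in $X^{nss}(L')(R)$. Lemma \ref{lem:delta}(ii), applied to $L'$, shows that $\delta^{L'}(\xi,g)\geq0$, with equality exactly when $L'\in C_y$. Thus $C_y$ is the zero set in $C(L)$ of a linear form which is non-negative on $C(L)$.

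\textsc{Step 3.} Let $L'\in C(L)$. By definition,
$$C(L')=C(L)\cap F(L')\cap\bigcap_{y\in X^{nss}(L')}C_y.$$
By \textsc{Step 2} this is a face of $C(L)$, and by \textsc{Step 1} it contains $L'$ in its relative interior. So $C(L')$ is the smallest face of $C(L)$ containing $L'$.

It follows that every face of $C(L)$ belongs to our collection. If $L'$ lies in the relative interior of $C(L_1)\cap C(L_2)$, then $C(L')$ is a face of both cones, and it therefore equals their intersection. Hence the cones form a fan. Finally, $L'$ lies in the relative interior of $C(L)$ if and only if $L'\in C(L)$ and $L\in C(L')$. This is the stated description.
\end{proof}

If $L$ is ample, then $F(L)=\cC$. So two ample linearizations with non-empty semistable loci lie in the relative interior of the same cone exactly when these loci agree. For projective $X$ this recovers the fan of \cite{Res00}.

\begin{example}\label{ex:dP}
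Let $\Gm$ act on $\PP^1\times\PP^1$ by $t(x,y)=(tx,ty)$. Let $X$ be the blowup at $(\infty,0)$, with exceptional curve $E$. Put $D_1=\{x=0\}$ and $D_2=\{y=\infty\}$. We linearize invariant divisors so that their canonical sections are invariant, and consider
$$L_s=-(1-s)D_1-(1+s)D_2-E,\qquad|s|<1.$$
Let $q_0$ and $q_\infty$ be the limits of the open orbit $E^\circ\subseteq E$ as $t\to0$ and $t\to\infty$. The weights of $L_s$ at the five fixed points are
$$\begin{array}{c|c|c|c|c}
(0,0)&(0,\infty)&(\infty,\infty)&q_0&q_\infty\\\hline
s-1&2s&s+1&1&-1
\end{array}$$
Every non-fixed point outside $E$ tends to $(0,0)$ as $t\to0$, or to $(\infty,\infty)$ as $t\to\infty$, and is therefore unstable. Hence
$$X^{nss}(L_s)=E^\circ\quad(s\neq0),\qquad X^{nss}(L_0)=E^\circ\cup\{(0,\infty)\}.$$
These sets are not open. No $L_s$ has degree zero on an orbit curve, so $L_{1/2}$ and $L_{-1/2}$ are equivalent in the sense of Theorem \ref{thm:B}, but their midpoint is not equivalent to them. Thus Theorem \ref{thm:B} does not extend to all classes.
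\end{example}

\subsection{Quotients and wall crossing}\label{subsec:quot}

A \emph{good quotient} of a $G$-scheme $U$ is an invariant affine morphism $q\colon U\to Q$ to an algebraic space with $\OO_Q=(q_*\OO_U)^G$. In characteristic zero this is the same as a good moduli space for $[U/G]$.

For a discrete valuation ring $R$ with uniformizer $\pi$, consider the regular surfaces
\begin{equation}\label{eqn:B}
\text{(a)}\quad B=\Spec R[u,u']/(uu'-\pi),\qquad\text{(b)}\quad B=\Spec R[u].
\end{equation}
The group $\Gm$ acts with weight $1$ on $u$ and weight $-1$ on $u'$. Let $0\in B$ be the closed fixed point. We use the following criterion of Alper, Halpern-Leistner and Heinloth \cite[Theorem A]{AHH23}. In characteristic zero, a stack of finite type with affine diagonal has a separated good moduli space if and only if, for all $R$ and in both cases, every morphism to it from $[(B\setminus0)/\Gm]$ extends to $[B/\Gm]$. Extensions are unique since the diagonal is affine. By flat descent it is therefore enough to consider traits.

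\begin{theorem}\label{thm:quot}
Let $L$ be orbitally nef and $U=X^{nss}(L)$.
\begin{itemize}
\item[(i)] The action on $X^{ns}(L)$ is proper and has a geometric quotient, which is a separated algebraic space. If $X^{ns}(L)=U$, this quotient is proper over $S\git G$.
\end{itemize}
Assume moreover that $\kk$ has characteristic zero.
\begin{itemize}
\item[(ii)] The scheme $U$ has a good quotient $Q(L)$ if and only if no orbit curve has its image in $U$. In this case $Q(L)$ is proper over $S\git G$.
\item[(iii)] If $Q(L)$ exists and $L'$ is any class close to $L$, then $X^{nss}(L')$ is open and has a good quotient $Q(L')$, which is projective over $Q(L)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textsc{Step 1.} We show that $[U/G]\to S\git G$ is universally closed, using the valuative criterion. Let $\eta\in U(K)$ be a point whose image in $S\git G$ extends over $R$. The morphism $[S/G]\to S\git G$ is universally closed by \cite[Theorem 5.3.1]{Alp14}. So after extending $R$ and translating $\eta$ by an element of $G(K)$, we have $f(\eta)\in S(R)$. Then $\eta\in X(R)$, as $f$ is proper, and Proposition \ref{prop:red} applies. It follows that the quotients of $U$ in (i) and (ii), which are of finite type, are proper over $S\git G$ once they are known to be separated.

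\textsc{Step 2.} We prove (i), following the argument of \cite{Hei17}. We claim that for $g\in G(K)$,
\begin{equation}\label{eqn:proper}
\xi\in X^{ns}(L)(R)\ \text{ and }\ g\xi\in U(R)\quad\Longrightarrow\quad g\in G(R).
\end{equation}
We may assume that $g=\lambda(\pi)$. If $\lambda$ were non-trivial, then \eqref{eqn:mono} would give $0<w_0\leq w_r\leq0$. This proves the claim. By the valuative criterion the action on $X^{ns}(L)$ is proper, and the Keel-Mori theorem \cite{KM97} provides a separated geometric quotient.

\textsc{Step 3.} We prove (ii). A good quotient is constant on orbit closures and has affine fibres, so the condition is necessary. Assume now that $U$ contains no orbit curve, and consider a morphism $[(B\setminus0)/\Gm]\to[U/G]$, where $R$ is a trait.

In case (a) of \eqref{eqn:B}, the source consists of two copies of $\Spec R$ glued along $\Spec K$. The morphism is given by $\xi,\xi'\in U(R)$ and $g\in G(K)$ with $\xi'=g\xi$. Up to isomorphism we may take $g=\lambda(\pi)$.

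In case (b), the source is the union of $\Spec R$ and $[\AA^1_K/\Gm]$. By \cite[Theorem 1.4.8]{HL14}, the morphism is given by $\xi\in U(R)$, a 1-PS $\lambda\in\cX_*(T)$, and a point $gP(\lambda)\in(G/P(\lambda))(K)$ such that $(g^{-1}\xi_K)_\lambda$ exists in $U$. The group $G(R)$ surjects onto $(G/P(\lambda))(R)=(G/P(\lambda))(K)$, so up to isomorphism we may take $g=1$.

In both cases the morphism is induced by the $\lambda$-equivariant map $\psi\colon B\setminus0\to U$ which equals $\lambda(u)\xi$ where $u\neq0$. We are in the corresponding case of Lemma \ref{lem:chain}, and $w_r\leq0$ by \eqref{eqn:mono} and Lemma \ref{lem:limit}. By Lemma \ref{lem:delta}(i), all $y_i$ and $z_i$ lie in $U$. As $U$ contains no orbit curve, every $y_i$ is fixed by $\lambda$.

The lifts of the $y_i$ to $\widetilde X$ in the proof of Lemma \ref{lem:chain} are then fixed too, so the lifts of the $z_i$ all coincide. A chart $V$ containing this point contains the lift of $\xi$ over $R'$. It also contains the lift of $\xi'$ in case (a), and that of $(\xi_K)_\lambda$ in case (b). The coordinates of $\lambda(u)\xi$ in $V$ are $a(\xi)u^{d_a}$. For $d_a<0$ this equals $a(\xi')(u')^{-d_a}$ in case (a), and zero in case (b). So all coordinates are regular on $B'=B\otimes_RR'$, and we obtain a morphism $B'\to X$ sending the point over $0$ to $z_0\in U$.

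The closure of the graph of $\psi$ in $B\times X$ is the image of $B'$. It is therefore finite and birational over the normal scheme $B$, hence isomorphic to $B$. Thus $\psi$ extends to an equivariant morphism $B\to U$, and the criterion gives a separated good quotient.

\textsc{Step 4.} We prove (iii). By Theorem \ref{thm:cont}(i) we may assume that $L'$ is a line bundle. Theorem \ref{thm:cont}(ii) and Lemma \ref{lem:limit} give
$$X^{nss}(L')=\{x\in U\mid\mu^{L'}(x,\lambda)\geq0\text{ whenever }x_\lambda\text{ exists in }U\}=U^{nss}(L').$$
We are now in the situation of \cite[Theorem 4.1.3]{HL20}, and we recall the argument. Let $q\colon U\to Q(L)$ be the quotient, and let $Q'\to Q(L)$ be \'etale with $Q'$ affine. Then $U'=U\times_{Q(L)}Q'$ is affine, and a limit exists in $U'$ exactly when the corresponding limit exists in $U$. By Theorem \ref{thm:HM}, applied to the identity of $U'$, the preimage of $X^{nss}(L')$ is $(U')^{ss}(L')$. This set is open, and its good quotient $\Proj\bigoplus_mH^0(U',(L')^m)^G$ is projective over $Q'$. These quotients are the base changes of
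$$Q(L')=\Proj_{Q(L)}\bigoplus_{m\geq0}\bigl(q_*(L')^m\bigr)^G,$$
which is therefore the required quotient.
\end{proof}

An orbit curve inside $X^{nss}(L)$ has $L$-degree zero, by \eqref{eqn:deg}. So (ii) applies to every class which is positive on all orbit curves. If $C(L)$ is a face of $C(L')$, then for small $\varepsilon>0$ the class $L+\varepsilon L'$ is close to $L$ and lies in the relative interior of $C(L')$. Hence (iii) gives a projective morphism $Q(L')\to Q(L)$ for every face relation of the fan for which $Q(L)$ exists.

\section{Application to nef linearizations}\label{sec:nef}

\subsection{Setup}

We now assume that $f$ is projective and that $X$ has an ample linearized line bundle $A$. The characteristic is arbitrary. Let $L$ be a linearized line bundle which is \emph{nef}, meaning that it has non-negative degree on all complete curves. Then $A\otimes L^n$ is ample on the fibres of $f$, and hence on $X$, for every $n\geq0$.

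Let $\Bp(L)$ be the complement of the union of all affine open sets of the form $X_s$, where $s$ is any section of a positive power of $L$. This set is closed and $G$-stable, and it does not depend on the linearization. On a projective variety it is the usual augmented base locus. It is empty if $L$ is ample.

\subsection{From numerical to classical (semi)stability}

\begin{theorem}\label{thm:nefHM}
A point $x$ lies in $X^{ss}(L)$ if and only if $x\in X^{nss}(L)\setminus\Bp(L)$ and $x_\lambda\notin\Bp(L)$ for every $\lambda$ with $\mu^L(x,\lambda)=0$. Moreover, $X^s(L)=X^{ns}(L)\setminus\Bp(L)$.
\end{theorem}

\begin{proof}
Suppose that $x\in X_s$, with $s$ invariant and $X_s$ affine. By \eqref{eqn:ord} we have $\mu^L(x,\lambda)\geq0$, with equality exactly when $x_\lambda$ exists in $X_s$. As $X_s$ does not meet $\Bp(L)$, the conditions are necessary. Assume conversely that they hold.

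\textsc{Step 1.} We pass to an auxiliary scheme. Cover $X\setminus\Bp(L)$ by finitely many affine sets $X_{s_i}$, where the $s_i$ are sections of one power of $L$. On $X_{s_i}$ the bundle $A^{-1}$ is generated by finitely many sections, and these extend to $X$ after multiplication by a power of $s_i$. Hence there are $m>0$ and a finite-dimensional $G$-submodule
$$M\subseteq H^0(X,L^m\otimes A^{-1})$$
whose base locus lies in $\Bp(L)$. Let $X^\circ$ be the complement of this base locus, and let
$$j\colon X^\circ\longrightarrow X'=X\times\Proj\Sym M$$
be the graph of the associated morphism. It is equivariant. It is also affine: for $W\subseteq X$ open affine and $v\in M$, the preimage of $W\times\{v\neq0\}$ is $W_v$.

Put $D=(A\otimes L^{-m})\boxtimes\OO(1)$. Then $j^*D$ is equivariantly trivial. Writing $L$ also for its pullback to $X'$, the bundle $H_n=L^n\otimes D$ is ample for $n\geq m$.

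\textsc{Step 2.} We show that $x'=j(x)$ is $H_n$-semistable for $n\gg0$. Since $X'\to X$ is proper, we have $\mu^L(x',\lambda)=\mu^L(x,\lambda)\geq0$. If this weight is zero, then $x_\lambda\in X^\circ$ by assumption. Hence $x'_\lambda=j(x_\lambda)$ and $\mu^D(x',\lambda)=0$. Theorem \ref{thm:A}, with $L_0=L$ and $L_1=D$, gives $x'\in(X')^{nss}(H_n)$ for $n\gg0$. By Theorem \ref{thm:HM} there is an invariant section $s'$ of some $H_n^r$ such that $X'_{s'}$ is an affine neighbourhood of $x'$.

\textsc{Step 3.} Let $s$ be the image of $s'$ under the equivariant multiplication map
$$H^0(X',H_n^r)=H^0\bigl(X,(A\otimes L^{n-m})^r\bigr)\otimes\Sym^rM\longrightarrow H^0(X,L^{nr}).$$
It vanishes outside $X^\circ$ and restricts to $j^*s'$ on $X^\circ$. So $X_s=j^{-1}(X'_{s'})$ is an affine neighbourhood of $x$, and $x\in X^{ss}(L)$.

For the last assertion, both sides are now known to lie in $X^{ss}(L)$. Let $x\in X_s$ as above. By Theorem \ref{thm:HM} for the affine scheme $X_s$, the point $x$ is stable if and only if $x_\lambda$ exists in $X_s$ for no non-trivial $\lambda$. By the first paragraph of the proof, this means that $x\in X^{ns}(L)$.
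\end{proof}

In \cite{HHZ23}, a point is called \emph{weakly semistable} if some invariant section of a positive power of $L$ does not vanish at it. It is called \emph{weakly stable} if moreover its stabilizer is finite and its orbit is closed in the weakly semistable locus.

\begin{corollary}
On $X\setminus\Bp(L)$, stability, weak stability and numerical stability coincide.
\end{corollary}

\begin{proof}
By \eqref{eqn:ord}, weakly semistable points are numerically semistable. Let $x$ be weakly stable and suppose that $\mu^L(x,\lambda)=0$. Then $x_\lambda$ is weakly semistable by \eqref{eqn:ord}, so it lies in the orbit of $x$, and $\lambda$ must be trivial. Thus $x\in X^{ns}(L)$.

Next, a point of $X^{ns}(L)\setminus\Bp(L)$ is stable by Theorem \ref{thm:nefHM}. Finally, a stable point is weakly semistable with finite stabilizer, and its orbit is closed in $X^{nss}(L)$ by \eqref{eqn:proper}. So it is weakly stable.
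\end{proof}

\begin{example}
The restriction to the complement of $\Bp(L)$ is needed. Let $G$ be trivial and let $L$ be a non-torsion line bundle of degree zero on an elliptic curve. Then every point is numerically stable, and none is weakly semistable.

Nefness cannot be weakened to orbital nefness either. Let $\Gm$ scale $\AA^2\subseteq\PP^2$, and let $X$ be the blowup of the origin, with exceptional curve $E$ and line at infinity $H$. Linearize $L=\OO(H+2E)$ with weights $1$ along $E$ and $-2$ along $H$. Then $L$ is positive on all orbit curves, $\Bp(L)=E$, and $X^{ns}(L)=X\setminus(E\cup H)$. By \eqref{eqn:ord}, a non-zero invariant section of $L^r$ would vanish to order exactly $r$ along $E$. But $2rE$ is the fixed part of $|L^r|$, so $X^{ss}(L)=\varnothing$.
\end{example}

\end{document}
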